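\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lo}{\mathsf{LO}}
\newcommand{\po}{\mathsf{PO}}
\newcommand{\te}{\mathsf{T}}
\newcommand{\se}{\mathsf{S}}
\newcommand{\T}{\mathcal{T}}

\title{Bachmann-Howard Derivatives via Greedy Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund has shown that unary collapsing functions arise from the identity by iterated Bachmann-Howard derivatives. Why does the recursion that compares collapsing terms produce a linear order, and why is this order universal? We answer both questions with one observation: the axioms for a Bachmann-Howard collapse describe the order in which jobs are done if one always picks the least job whose prerequisites are complete. This yields a short and self-contained proof of Freund's theorem, which needs no case analysis for transitivity, no separate induction for the subterm property and no normal forms. We also recover the parallel result on sequences with gap condition.
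\end{abstract}

\maketitle

\section{Introduction}

A collapsing function maps a large order into a small one. It cannot be monotone, but it comes close: the function $\vartheta$ from~\cite{RW} satisfies $\vartheta(\sigma)<\vartheta(\tau)$ whenever we have $\sigma<\tau$ and the parameters of~$\sigma$ lie below~$\vartheta(\tau)$. Freund~\cite{F-deriv} has turned this property into an operation on Girard's dilators~\cite{girard}. Given a dilator~$D$ and a linear order~$X$, one considers the universal order $\vartheta D(X)$ that begins with~$X$ and admits a collapse $D(\vartheta D(X))\to\vartheta D(X)$. The resulting dilator~$\vartheta D$ is the Bachmann-Howard derivative of~$D$. Its counterpart for partial orders is the Kruskal derivative, which was used in~\cite{F-gap} to reconstruct H.~Friedman's gap condition~\cite{simpson}.

The main result of~\cite{F-deriv} identifies the iterated derivatives of the identity. It concerns explicit systems $\te^0_n(X)$ of terms $\vartheta_{i_1}\ldots\vartheta_{i_l}\overline x$ with indices below~$n$, and it is item~(2) in the following picture:
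\begin{enumerate}
\item Up to isomorphism, $\te^0_0$ is the identity. For the one-element order~$1$, the order $\te^0_n(1)$ is the notation system $T_n[0]$ of Rathjen, van der Meeren and Weiermann~\cite{RMW}.
\item For every $n$, the Bachmann-Howard derivative of $\te^0_n$ is $\te^0_{n+1}$.
\item If the same terms are ordered by the gap condition, one obtains dilators~$\se^0_n$ on partial orders. The Kruskal derivative of $\se^0_n$ is $\se^0_{n+1}$, and $\te^0_n$ linearizes~$\se^0_n$.
\end{enumerate}

The proof of~(2) in \cite[Theorem~3.10]{F-deriv} has two laborious ingredients. First, the recursively defined relation on terms must be shown to be a linear order. Irreflexivity and the subterm property are obtained by a nested induction over so-called secure subterms, and further inductions give trichotomy and transitivity (\cite[Lemma~3.2]{F-deriv}, cf.~\cite[Lemma~9]{RMW}). Secondly, the universal property rests on Girard's normal forms and a simultaneous induction over weighted lengths \cite[Theorem~2.9]{F-deriv}. The existence of derivatives in general requires a similar linearity proof for another term system, for which~\cite{F-deriv} refers to~\cite{F-comp}.

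We replace these arguments by one lemma about finite lists. Think of $\sigma$ as a job that must wait for the elements of its support. Among the jobs that are ready, always do the least one. If we have $\sigma<\tau$ and the prerequisites of~$\sigma$ are done before~$\tau$, then $\sigma$ is done before~$\tau$. This is the collapsing axiom, and conversely the axiom forces the greedy choice at each step. The first fact yields existence of $\vartheta D(X)$ and the second yields universality, for arbitrary~$D$. Linearity is automatic, since the order is given as a list. To prove~(2), it remains to lower all indices by one. This turns the clauses that compare terms with indices $\leq n$ into clauses that are already known to describe a linear order. Thus linearity of the term system becomes a consequence of the argument, rather than an input.

Let us say what is borrowed. The greedy procedure is classical: it is topological sorting~\cite{kahn} with a priority list, as in list scheduling~\cite{graham}. We are not aware of a previous application to Bachmann-Howard fixed points. The closest earlier construction is Freund's~\cite{F-cat}, which adapts one of Aczel. Like ours, it builds a fixed point in~$\omega$ stages, but it orders each stage by recursive clauses and then verifies transitivity and the subterm property. Wilken's localizations provide a different, lexicographic way to compare $\vartheta$-terms (see~\cite{wilken}), which we do not use. The idea to cut a sequence at its zeros and shift the other entries goes back to Sch\"utte and Simpson~\cite{SS}, and it underlies the maps $\sigma^n_X$ in~\cite{F-deriv}. All notions that concern derivatives are Freund's.

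To summarize, Sections~\ref{sect:theory} and~\ref{sect:collapsing} prove (1) and~(2) from the definitions, without appeal to any other result. Sections~\ref{sect:kruskal} and~\ref{sect:gap} are supplementary. They recover the general connection with Kruskal derivatives as well as~(3), where we rely on the existence of Kruskal derivatives from~\cite{F-gap}. We do not revisit the results of~\cite{F-deriv} on well foundedness and on binary collapsing functions.

\section{Theory, part~1: greedy orders and derivatives}\label{sect:theory}

In this section we prove the lemma on greedy orders and use it to construct initial Bachmann-Howard fixed points. We write $g[a]$ for the image of a set~$a$ under a function~$g$. By $a<z$ we mean that all elements of~$a$ lie below~$z$.

\begin{definition}
A \emph{priority system} is a set $P$ with a linear order $\lhd$ and a finite set $E(p)\subseteq P$ of \emph{prerequisites} for each $p\in P$. We demand that some height function $h:P\to\mathbb N$ satisfies $h[E(p)]<h(p)$ for all~$p$. A \emph{schedule} is a function $g$ from~$P$ into a linear order such that, for all $p,q\in P$,
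\begin{enumerate}[label=(S\arabic*)]
\item we have $g[E(p)]<g(p)$,
\item if we have $p\lhd q$ and $g[E(p)]<g(q)$, then we have $g(p)<g(q)$.
\end{enumerate}
A subset of $P$ is \emph{closed} if it contains the prerequisites of its elements. It is then a priority system itself.
\end{definition}

\begin{lemma}\label{lem:greedy}
Each priority system $P$ carries a linear order $<$, called its greedy order, such that the identity $P\to(P,<)$ is a schedule and every schedule is an order embedding of $(P,<)$. On a closed subset, it restricts to the greedy order of that subset.
\end{lemma}
\begin{proof}
Assume first that $P$ is finite. We list its elements as $p_0<p_1<\cdots$. Call an element \emph{ready} at step~$k$ if it is not among $p_0,\dots,p_{k-1}$ while all its prerequisites are. An unlisted element of least height is ready. Let $p_k$ be the $\lhd$-least element that is ready.

The identity clearly satisfies~(S1). If we have $p\lhd q$ and $E(p)<q$, then $p$ is listed before~$q$, for otherwise it would have been ready and preferred to~$q$. This is~(S2).

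Given any schedule~$g$, we show by induction on $k$ that $g(p_k)<g(p_l)$ holds for all~$l>k$. Let $q$ be any element of $\{p_k,p_{k+1},\dots\}$ with minimal $g$-value. By~(S1) it is ready at step~$k$. If $q$ is not $p_k$, we thus have $p_k\lhd q$. The induction hypothesis gives $g[E(p_k)]<g(q)$, so that (S2) yields $g(p_k)<g(q)$, against minimality. Hence the minimum is attained at $p_k$ only, as claimed.

For general $P$, induction on heights shows that each finite subset lies in a finite closed one. An inclusion $Q\subseteq Q'$ of finite closed sets is a schedule into the greedy order on~$Q'$, and hence an embedding. So the greedy orders on these sets are compatible, and their union has both required properties. The same argument about inclusions now gives the last claim.
\end{proof}

For example, if we have $a\lhd b\lhd c$ and the only prerequisite is given by $E(a)=\{c\}$, then the greedy order is $b<c<a$.

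We now recall the relevant notions from~\cite[Section~2]{F-deriv}. Let $\lo$ be the category of linear orders and embeddings. An \emph{$\lo$-dilator} is a functor $D:\lo\to\lo$ together with finite sets $\supp(\sigma)\subseteq Y$ for $\sigma\in D(Y)$, such that all embeddings $f:Y\to Z$ satisfy
\begin{equation}\label{eq:supp}
\supp(D(f)(\sigma))=f[\supp(\sigma)],\qquad\rng(D(f))=\{\tau\mid\supp(\tau)\subseteq\rng(f)\}.
\end{equation}
For a suborder $Y\subseteq Z$, we may thus identify $D(Y)$ with the suborder of $D(Z)$ that consists of the elements with support in~$Y$.

\begin{definition}\label{def:fp}
A \emph{Bachmann-Howard fixed point} of $D$ over a linear order~$X$ is a linear order $Z$ with an embedding $\iota:X\to Z$ and a function $\vartheta:D(Z)\to Z$ such that, for all $\sigma,\tau\in D(Z)$,
\begin{enumerate}[label=(\roman*)]
\item we have $\rng(\iota)<\vartheta(\sigma)$ and $\supp(\sigma)<\vartheta(\sigma)$,
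\item if we have $\sigma<\tau$ and $\supp(\sigma)<\vartheta(\tau)$, then we have $\vartheta(\sigma)<\vartheta(\tau)$.
\end{enumerate}
It is \emph{initial} if, for any such fixed point $(Z',\iota',\vartheta')$, there is exactly one embedding $f:Z\to Z'$ with $f\circ\iota=\iota'$ and $f\circ\vartheta=\vartheta'\circ D(f)$.
\end{definition}

Any Bachmann-Howard fixed point obeys the familiar comparison rule
\begin{equation}\label{eq:compare}
\vartheta(\sigma)<\vartheta(\tau)\quad\Leftrightarrow\quad
\begin{cases}
\sigma<\tau\text{ and }\supp(\sigma)<\vartheta(\tau),\text{ or}\\
\vartheta(\sigma)\leq z\text{ for some }z\in\supp(\tau).
\end{cases}
\end{equation}
Indeed, the right side implies the left by (i) and~(ii). Conversely, the left side gives $\supp(\sigma)<\vartheta(\tau)$ by~(i). If $\sigma<\tau$ fails, we have $\tau<\sigma$, and then (ii) excludes $\supp(\tau)<\vartheta(\sigma)$.

To see the connection with schedules, let $F(Y)=X+D(Y)$ be the ordered sum, with $X$ at the bottom. This is an $\lo$-dilator if we give empty support to the elements of~$X$. Combine $\iota$ and $\vartheta$ into one function $c:F(Z)\to Z$. Then the conditions on a Bachmann-Howard fixed point say precisely that, for all $p,q\in F(Z)$,
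\begin{enumerate}[label=(B\arabic*)]
\item we have $\supp(p)<c(p)$,
\item if we have $p<q$ and $\supp(p)<c(q)$, then we have $c(p)<c(q)$.
\end{enumerate}
Here the case $p\in X$ of (B2) expresses that $\iota$ is an embedding with range below all values of~$\vartheta$. The two equations for~$f$ become $f\circ c=c'\circ F(f)$.

\begin{theorem}\label{thm:exists}
Each $\lo$-dilator $D$ has an initial Bachmann-Howard fixed point $(Z,\iota,\vartheta)$ over each linear order~$X$. The associated function $c:F(Z)\to Z$ is bijective, and $Z$ is the union of stages $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ with $Z_{m+1}=c[F(Z_m)]$.
\end{theorem}
\begin{proof}
We construct an increasing chain of linear orders $Z_m$ and of bijections $c_m:F(Z_m)\to Z_{m+1}$. Given $Z_m$, extend $c_{m-1}$ (the empty function for $m=0$) to $F(Z_m)$ by sending the new arguments to distinct new points. Call the result~$c_m$ and its range $Z_{m+1}$. Put
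\begin{equation*}
c_m(p)\lhd c_m(q)\ \Leftrightarrow\ p<q\qquad\text{and}\qquad E(c_m(p))=\supp(p).
\end{equation*}
For $k\leq m$, the elements of $Z_{k+1}$ have their prerequisites in~$Z_k$. Hence $Z_{m+1}$ is a priority system, which contains the previous system $Z_m$ as a closed subset. We give it the greedy order, which extends the order on $Z_m$ by Lemma~\ref{lem:greedy}.

Let $Z=\bigcup_mZ_m$. Since supports are finite, we have $F(Z)=\bigcup_mF(Z_m)$, so that $c=\bigcup_mc_m$ is a bijection from $F(Z)$ to~$Z$. For $p,q\in F(Z_m)$, conditions (B1) and~(B2) are (S1) and~(S2) for the identity on~$Z_{m+1}$.

Consider another fixed point $c':F(Z')\to Z'$. For an embedding $f:Z\to Z'$ with restrictions $f_m$ to the stages, the equation $f\circ c=c'\circ F(f)$ amounts to
\begin{equation*}
f_{m+1}\circ c_m=c'\circ F(f_m)\quad\text{for all }m.
\end{equation*}
So there is at most one solution. To obtain one, we read this as a recursion that starts with the empty function~$f_0$. Assume that $f_m$ is an embedding and extends $f_{m-1}$ (if $m>0$). Then $f_{m+1}$ is defined and extends~$f_m$. The map $F(f_m)$ preserves the order and sends~$p$ to an element with support $f_m[\supp(p)]=f_{m+1}[E(c_m(p))]$. Thus (B1) and~(B2) for $c'$ show that $f_{m+1}$ is a schedule. By Lemma~\ref{lem:greedy} it is an embedding. Now take $f=\bigcup_mf_m$.
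\end{proof}

The \emph{height} $h(z)$ of $z\in Z$ is the least $m$ with $z\in Z_m$. Note that we have $h[\supp(\sigma)]<h(\vartheta(\sigma))$. Since initial fixed points are unique up to isomorphism, they all have stages and heights.

\begin{definition}
A \emph{Bachmann-Howard derivative} of $D$ is an $\lo$-dilator $\vartheta D$ with functions $\iota_X:X\to\vartheta D(X)$ and $\vartheta_X:D(\vartheta D(X))\to\vartheta D(X)$, natural in~$X$, that make each $\vartheta D(X)$ an initial Bachmann-Howard fixed point of $D$ over~$X$.
\end{definition}

The following formal consequence is derived as in~\cite{F-deriv}. It is not used in the proof of Theorem~\ref{thm:main}, but it allows us to speak of `the' iterated derivatives.

\begin{corollary}\label{cor:deriv}
Each $\lo$-dilator has a Bachmann-Howard derivative, and isomorphic dilators have isomorphic derivatives.
\end{corollary}
\begin{proof}
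Take $(\vartheta D(X),\iota_X,\vartheta_X)$ from Theorem~\ref{thm:exists}. For an embedding $f:X\to Y$, the triple $(\vartheta D(Y),\iota_Y\circ f,\vartheta_Y)$ is a fixed point over~$X$. Initiality provides $\vartheta D(f)$, which makes $\vartheta D$ a functor and $\iota,\vartheta$ natural. Let $\iota_X(x)$ have support $\{x\}$, and let the support of $\vartheta_X(\sigma)$ be the union of the supports of all $z\in\supp(\sigma)$. Then (\ref{eq:supp}) follows by induction on heights. In particular, if $\vartheta_Y(\sigma)$ has support in $\rng(f)$, we inductively get $\supp(\sigma)\subseteq\rng(\vartheta D(f))$. So we can write $\sigma=D(\vartheta D(f))(\sigma_0)$, which gives $\vartheta_Y(\sigma)=\vartheta D(f)(\vartheta_X(\sigma_0))$.

A natural isomorphism of dilators preserves supports, because $\supp(\sigma)$ is the least set $a$ with $\sigma\in D(a)$. Hence it identifies their fixed points, and initiality gives an isomorphism between the derivatives at each~$X$. Naturality squares commute by the uniqueness in Definition~\ref{def:fp}.
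\end{proof}

\section{Application, part~1: unary collapsing functions}\label{sect:collapsing}

We now prove the main theorem. The following objects are those of~\cite[Section~3]{F-deriv}.

\begin{definition}\label{def:terms}
A \emph{term} over a set $X$ is a word $s=\vartheta_{i_1}\ldots\vartheta_{i_l}\overline x$ with $l\geq0$ and $x\in X$, in which the indices are natural numbers with $i_{j+1}\leq i_j+1$. It has \emph{length}~$l$ and \emph{leaf} $\underline k(s)=x$. Its \emph{level} $S(s)$ is $i_1$ if $l>0$ and $-1$ otherwise. For $i\geq-1$, let $k_i(s)$ be the longest final segment of $s$ that has level at most~$i$. We write $\te_n(X)$ for the set of terms with all indices below~$n$, and $\te^0_n(X)$ for the subset of terms with level at most~$0$.

When $X$ is a linear order, we define $s<t$ by recursion on the sum of the lengths, as the disjunction of the following clauses (where $\leq$ means $<$ or equality):
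\begin{enumerate}[label=(\alph*)]
\item We have $S(s)<S(t)$.
\item We have $s=\overline x$ and $t=\overline y$ with $x<y$.
\item We have $s=\vartheta_is'$ and $t=\vartheta_it'$ with
\begin{equation*}
\bigl(s'<t'\text{ and }k_i(s')<t\bigr)\quad\text{or}\quad s\leq k_i(t').
\end{equation*}
\end{enumerate}
We put $\supp(s)=\{\underline k(s)\}$, and we let $\te^0_n(f)$ act by applying $f$ to the leaf. Finally, $\iota^n_X:X\to\te^0_{n+1}(X)$ and $\vartheta^n_X:\te^0_n(\te^0_{n+1}(X))\to\te^0_{n+1}(X)$ are given by
\begin{equation*}
\iota^n_X(x)=\overline x\qquad\text{and}\qquad\vartheta^n_X(\vartheta_{i_1}\ldots\vartheta_{i_l}\overline r)=\vartheta_0\vartheta_{i_1+1}\ldots\vartheta_{i_l+1}r.
\end{equation*}
\end{definition}

We do not yet claim that $<$ is an order. However, the recursion inspects leaves only to see whether they are equal and how they compare. So for an embedding~$f$, the map $\te^0_n(f)$ preserves and reflects~$<$. Condition~(\ref{eq:supp}) is evident. Hence $\te^0_n$ is an $\lo$-dilator as soon as its values are known to be linear orders. The families $\iota^n$ and $\vartheta^n$ are natural, since they only copy the innermost leaf.

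The next lemma lowers indices. It does not involve any order.

\begin{lemma}\label{lem:shift}
Consider sets $X,Z$ and functions $\iota,\vartheta$ that combine into a bijection $X+\te^0_n(Z)\to Z$. Assume that some $h:Z\to\mathbb N$ satisfies $h(\underline k(s))<h(\vartheta(s))$ for all $s\in\te^0_n(Z)$. Then
\begin{equation*}
d(\overline x)=\overline{\iota(x)},\qquad d(\vartheta_0r)=\overline{\vartheta(d(r))},\qquad d(\vartheta_{i+1}r)=\vartheta_id(r)
\end{equation*}
defines a bijection $d:\te_{n+1}(X)\to\te_n(Z)$ with $d\circ k_{i+1}=k_i\circ d$ for $i\geq-1$. Furthermore, $d(r)=\overline{\delta(r)}$ defines a bijection $\delta:\te^0_{n+1}(X)\to Z$ with
\begin{equation}\label{eq:delta}
\delta\circ\iota^n_X=\iota\qquad\text{and}\qquad\delta\circ\vartheta^n_X=\vartheta\circ\te^0_n(\delta).
\end{equation}
\end{lemma}
\begin{proof}
The defining equations give $S(d(r))=\max\{S(r)-1,-1\}$. So $S(r)\leq j+1$ is equivalent to $S(d(r))\leq j$, for $j\geq-1$. With $j=0$ and $j=i+1$, this shows that the left sides of the last two equations are well formed precisely when the right sides are. In particular $d$ is defined. Each element of $\te_n(Z)$ can be written in exactly one way as $\overline{\iota(x)}$ or $\overline{\vartheta(s)}$ or $\vartheta_is$. It thus has exactly one preimage, by induction on the $h$-value of its leaf with a side induction on its length.

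For $S(r)\leq i+1$, both $d(k_{i+1}(r))$ and $k_i(d(r))$ are equal to~$d(r)$. Otherwise both sides discard the first symbol, and we conclude by induction on length. The formula for levels shows that $\delta$ is a bijection, and (\ref{eq:delta}) is immediate from
\begin{equation*}
d(\vartheta_0\vartheta_{i_1+1}\ldots\vartheta_{i_l+1}r)=\overline{\vartheta(\vartheta_{i_1}\ldots\vartheta_{i_l}d(r))}.\qedhere
\end{equation*}
\end{proof}

We come to \cite[Theorem~3.10]{F-deriv}, together with the facts that its statement presupposes.

\begin{theorem}\label{thm:main}
For every $n\in\mathbb N$, the relation $<$ is a linear order on $\te_n(X)$ for all linear orders~$X$, the functor $\te^0_n$ is an $\lo$-dilator, and $(\te^0_{n+1},\iota^n,\vartheta^n)$ is a Bachmann-Howard derivative of~$\te^0_n$.
\end{theorem}
\begin{proof}
We establish linearity by induction on~$n$, starting from $\te_0(X)\cong X$. The other claims will be obtained in the induction step. Assume that $\te_n(Y)$ is linear for all linear~$Y$, so that $\te^0_n$ is an $\lo$-dilator. Let $(Z,\iota,\vartheta)$ be its initial Bachmann-Howard fixed point over~$X$, from Theorem~\ref{thm:exists}, and let $d$ be the bijection from Lemma~\ref{lem:shift}. We show
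\begin{equation*}
r<t\quad\Leftrightarrow\quad d(r)<d(t)
\end{equation*}
by induction on the sum of the lengths of $r,t\in\te_{n+1}(X)$.

If the levels of $r$ and $t$ differ, both sides are equivalent to $S(r)<S(t)$. Here we use $\rng(\iota)<\vartheta(s)$ when the levels are $-1$ and~$0$. If both levels are~$-1$, the claim holds as $\iota$ is an embedding. There remains the case of $r=\vartheta_jr'$ and $t=\vartheta_jt'$. By clause~(c), the induction hypothesis and $d\circ k_j=k_{j-1}\circ d$, the inequality $r<t$ is equivalent to
\begin{equation*}
\bigl(d(r')<d(t')\text{ and }k_{j-1}(d(r'))<d(t)\bigr)\quad\text{or}\quad d(r)\leq k_{j-1}(d(t')).
\end{equation*}
For $j>0$, this is clause~(c) for $d(r)<d(t)$. For $j=0$, note that we have $k_{-1}(s)=\overline z$ with $\supp(s)=\{z\}$. So in this case we see the right side of the comparison rule~(\ref{eq:compare}) for $\vartheta(d(r'))<\vartheta(d(t'))$. The latter is again equivalent to $d(r)<d(t)$.

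Thus $\te_{n+1}(X)$ is isomorphic to the linear order $\te_n(Z)$, which completes the induction step and makes $\te^0_{n+1}$ an $\lo$-dilator. Moreover, $\delta$ is an order isomorphism. By~(\ref{eq:delta}) it identifies $(\te^0_{n+1}(X),\iota^n_X,\vartheta^n_X)$ with the initial fixed point $(Z,\iota,\vartheta)$. We have already observed that $\iota^n$ and $\vartheta^n$ are natural.
\end{proof}

\begin{corollary}
The $n$-th iterated Bachmann-Howard derivative of the identity is isomorphic to~$\te^0_n$. Its value at~$1$ is the system $T_n[0]$ from~\cite[Section~2.3.3]{RMW}.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:deriv}. The definition in~\cite{RMW} is Definition~\ref{def:terms} for $X=1$, except that the second alternative in~(c) has the additional condition $t'<s'$. This makes no difference. Indeed, $k_i(s')<\vartheta_is'=s$ holds by~(a) or by the second alternative in~(c). So if we have $s<t$ but not $t'<s'$, then linearity yields $s'<t'$ and $k_i(s')<t$, which is the first alternative.
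\end{proof}

\section{Theory, part~2: linearizing Kruskal derivatives}\label{sect:kruskal}

In this section we recover \cite[Theorems~4.2 and~4.8]{F-deriv}, which extend a result of Freund, Rathjen and Weiermann~\cite{FRW}. We follow the case distinction from these sources, but the stages of Theorem~\ref{thm:exists} let us dispense with normal forms and weighted lengths.

A \emph{quasi embedding} is an order reflecting (hence injective) map between partial orders. These maps are the morphisms of the category~$\po$. A \emph{$\po$-dilator} is a functor $W:\po\to\po$ that preserves embeddings and has finite supports, where the first equation in~(\ref{eq:supp}) is required for all morphisms and the second for embeddings. It is \emph{flat} if the second equation holds for all morphisms as well. It is \emph{normal} if $\sigma\leq\tau$ implies that each element of $\supp(\sigma)$ is bounded by an element of $\supp(\tau)$.

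For normal~$W$, the \emph{initial Kruskal fixed point} over a partial order~$X$ is characterized as a partial order $K$ with functions $\iota^W:X\to K$ and $\kappa:W(K)\to K$ that have the following properties:
\begin{enumerate}[label=(K\arabic*)]
\item They combine into a bijection $X+W(K)\to K$, and there is a height function $h:K\to\mathbb N$ with $h[\supp(\sigma)]<h(\kappa(\sigma))$.
\item We have $u\leq\iota^W(y)$ precisely when $u=\iota^W(x)$ for some $x\leq y$.
\item We have $u\leq\kappa(\tau)$ precisely when $u\leq v$ for some $v\in\supp(\tau)$, or $u=\kappa(\sigma)$ for some $\sigma\leq\tau$.
\end{enumerate}
A \emph{Kruskal derivative} of $W$ is a normal $\po$-dilator $\T W$ with natural families $\iota^W_X$ and $\kappa_X$ that make each $\T W(X)$ such a fixed point. We use the fact that every normal $\po$-dilator has a Kruskal derivative (see \cite[Sections~3 and~4]{F-gap}, in particular Theorems~3.5 and~4.2).

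A quasi embedding of an $\lo$-dilator $D$ into $W$ is a natural family of quasi embeddings $\nu_X:D(X)\to W(X)$, for linear~$X$. It is a \emph{linearization} if each $\nu_X$ is surjective. We will omit subscripts that are clear from the context.

\begin{theorem}\label{thm:linearize}
Let $\nu$ be a quasi embedding of $D$ into a normal $\po$-dilator~$W$. There is a unique quasi embedding $\nu^+$ of $\vartheta D$ into $\T W$ with
\begin{equation}\label{eq:nu}
\nu^+\circ\iota=\iota^W\qquad\text{and}\qquad\nu^+\circ\vartheta=\kappa\circ W(\nu^+)\circ\nu.
\end{equation}
If $\nu$ is a linearization and $W$ is flat, then $\nu^+$ is a linearization.
\end{theorem}
\begin{proof}
We first recall why $\supp(\nu(\sigma))=\supp(\sigma)$ holds for $\sigma\in D(Y)$ (cf.~\cite{FRW}). The inclusion $\subseteq$ follows from naturality. Suppose that $y$ lies in the right side only. Double the point~$y$, to get two embeddings $f,f'$ of $Y$ that differ just at~$y$. As $\nu(\sigma)$ comes from $W(Y\setminus\{y\})$, we have $W(f)(\nu(\sigma))=W(f')(\nu(\sigma))$. Since $\nu$ is natural and injective, this gives $D(f)(\sigma)=D(f')(\sigma)$. But only the first of these elements has $f(y)$ in its support.

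Let $Z_m$ be the stages of $\vartheta D(X)$. The restrictions $g_m$ of $\nu^+_X$ are determined by
\begin{equation*}
g_{m+1}(\iota(x))=\iota^W(x)\qquad\text{and}\qquad g_{m+1}(\vartheta(\sigma))=\kappa(W(g_m)(\nu(\sigma)))\text{ for }\sigma\in D(Z_m).
\end{equation*}
Assume that $g_m$ is a quasi embedding and extends $g_{m-1}$ (if $m>0$). Then $g=g_{m+1}$ is defined and extends~$g_m$, as $\nu$ is natural. We show that $g(s)\leq g(t)$ implies $s\leq t$, by induction on the height of~$t$. For $t=\iota(y)$ this follows from~(K2). For $t=\vartheta(\tau)$, condition~(K3) leaves two cases. In the first we have $g(s)\leq g(z)$ with $z\in\supp(\tau)$, and hence $s\leq z<t$. In the second we have $s=\vartheta(\sigma)$ and $W(g_m)(\nu(\sigma))\leq W(g_m)(\nu(\tau))$. This yields $\nu(\sigma)\leq\nu(\tau)$, so that we get $\sigma\leq\tau$ and, by normality, $\supp(\sigma)<\vartheta(\tau)$. Now $s\leq t$ follows from Definition~\ref{def:fp}.

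For an embedding $f:X\to Y$, both $\T W(f)\circ\nu^+_X$ and $\nu^+_Y\circ\vartheta D(f)$ are quasi embeddings~$g$ with $g\circ\iota_X=\iota^W_Y\circ f$ and $g\circ\vartheta_X=\kappa_Y\circ W(g)\circ\nu$. These equations determine $g$ stage by stage, so that $\nu^+$ is natural.

Under the additional assumptions, surjectivity follows by induction on heights in~$\T W(X)$. For an element $\kappa(\sigma)$, the induction hypothesis gives $\supp(\sigma)\subseteq\rng(\nu^+)$. As $W$ is flat and $\nu$ is surjective, we can write $\sigma=W(\nu^+)(\nu(\sigma_0))$, and we obtain $\kappa(\sigma)=\nu^+(\vartheta(\sigma_0))$.
\end{proof}

\section{Application, part~2: sequences with gap condition}\label{sect:gap}

Lemma~\ref{lem:shift} applies to Kruskal fixed points as well, and this yields item~(3) from the introduction. For a partial order~$X$, let $\se_n(X)$ and $\se^0_n(X)$ be the sets $\te_n(X)$ and $\te^0_n(X)$, with the same supports and the same action on maps. We now let $s\leq t$ be the disjunction of the following clauses:
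\begin{enumerate}[label=(\alph*$'$)]
\item We have $s=\overline x$ and $t=\overline y$ with $x\leq y$.
\item We have $t=\vartheta_jt'$, and either $s\leq k_j(t')$, or $s=\vartheta_js'$ with $s'\leq t'$.
\end{enumerate}
For $X=1$, this is the strong gap embeddability relation between the sequences of indices, by~\cite[Lemma~10]{RMW}. The following is \cite[Theorem~5.9 and Corollary~5.11]{F-deriv}.

\begin{theorem}
For every $n\in\mathbb N$, the functor $\se^0_n$ is a flat and normal $\po$-dilator with Kruskal derivative $(\se^0_{n+1},\iota^n,\vartheta^n)$. The identity maps $\te^0_n(X)\to\se^0_n(X)$ form a linearization.
\end{theorem}
\begin{proof}
We show by induction on $n$ that $\se_n(Y)$ is a partial order for all partial orders~$Y$. The base case is given by $\se_0(Y)\cong Y$. Since clause~(b$'$) does not change the leaves, $\se^0_n(Y)$ is the product $\se^0_n(1)\times Y$ with the componentwise relation. So the induction hypothesis makes $\se^0_n$ a flat and normal $\po$-dilator. Apply Lemma~\ref{lem:shift} to its initial Kruskal fixed point $(K,\iota^W,\kappa)$ over~$X$, to get a bijection $d:\se_{n+1}(X)\to\se_n(K)$.

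We show that $r\leq t$ is equivalent to $d(r)\leq d(t)$, by induction on the length of~$t$. For $t=\overline y$ this is~(K2). For $t=\vartheta_jt'$, the induction hypothesis makes $r\leq t$ equivalent to
\begin{equation*}
d(r)\leq k_{j-1}(d(t'))\quad\text{or}\quad\bigl(r=\vartheta_jr'\text{ with }d(r')\leq d(t')\bigr).
\end{equation*}
This is equivalent to $d(r)\leq d(t)$, by~(b$'$) for $j>0$ and by~(K3) for $j=0$. Hence $\se_{n+1}(X)\cong\se_n(K)$ is a partial order, and $\delta$ identifies $(\se^0_{n+1}(X),\iota^n_X,\vartheta^n_X)$ with the initial fixed point $(K,\iota^W,\kappa)$. Naturality holds as before.

The last claim is trivial for $n=0$. If it holds for~$n$, then Theorems~\ref{thm:main} and~\ref{thm:linearize} provide a linearization $\nu^+$ of $\se^0_{n+1}$ by~$\te^0_{n+1}$. Here (\ref{eq:nu}) says $\nu^+\circ\iota^n=\iota^n$ and $\nu^+\circ\vartheta^n=\vartheta^n\circ\se^0_n(\nu^+)$, so that $\nu^+$ is the identity, by induction on length.
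\end{proof}

\end{document}
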